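\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\OMackey}{\cO\text{-}\mathcal Mackey}
\newcommand{\Red}{\mathcal Red}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\br}{br}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorems}{Theorem}
\renewcommand{\theMainTheorems}{\Alph{MainTheorems}}
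\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Splitting incomplete Mackey functors over any commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A transfer system $\cO$ for a finite group $G$ prescribes which transfer maps an incomplete $G$-Mackey functor has. Barnes, Hill and K\k{e}dziorek split the category of rational $\cO$-Mackey functors by means of the $\cO$-Burnside ring. We find all splittings of the category of $\cO$-Mackey functors over an arbitrary commutative ring, whether or not they come from the Burnside ring. They correspond to families of central idempotents in the group rings of the Weyl groups, subject to three explicit conditions.

We identify the splittings that do come from the Burnside ring, and hence the exact set of primes which must be inverted for the rational splitting to exist. We describe the pieces of the Burnside splitting by generators and relations over every ring, compatibly with Green functors. The description uses a weighted double coset formula. We also show that incomplete $G$-spectra have the same splittings as incomplete Mackey functors. We close with examples, including a list of the blocks for abelian groups.
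\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $G$ be a finite group. The first step in most calculations with $G$-Mackey functors is to break their category into smaller pieces. Over $\Q$, Th\'evenaz and Webb \cite{TW90} and Greenlees and May \cite[Appendix A]{GM95} showed that one may take the pieces to be the categories of representations of the Weyl groups $W_GK=N_G(K)/K$. Over other rings there are fewer pieces. Dress \cite{Dress69} determined the idempotents of the Burnside ring. Th\'evenaz and Webb \cite[Sections 9, 10 and 17]{TW95} described the resulting pieces and, working at a prime $p$, split them further into blocks. Bouc \cite{Bouc03} gave formulas for block idempotents.

Incomplete Mackey functors, as defined by Blumberg and Hill \cite{BH22}, have only the transfers listed in a transfer system $\cO$. Barnes, Hill and K\k{e}dziorek \cite[Theorems A--D]{BHK} split the category of rational $\cO$-Mackey functors into one piece for each conjugacy class of subgroups $H$ with $H\to G$ in $\cO$. They describe each piece in terms of the normaliser of $H$, and identify it with a category of coefficient systems when $\cO$ is disk-like. With Bohmann, they have since used this to compute global dimensions \cite{BBHK}.

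These results assume that $|G|$ is invertible, and they only detect the splittings that come from the Burnside ring. There are others, even over $\Q$; see Example \ref{ex:cyclic}. Our aim is to remove both restrictions.

\subsection{Main results}
Fix a finite group $G$, a transfer system $\cO$ for $G$, and a commutative ring $R$. Write $\OMackey^G_R$ for the category of $\cO$-Mackey functors with values in $R$-modules. A \emph{splitting} of an additive category is an ordered pair of full replete subcategories, with no non-zero maps between them, such that every object is the sum of an object from each.

Two kinds of inclusion $K\subseteq L$ obstruct splittings. We call $K$ \emph{dense} in $L$ if $K\subseteq J\to L$ implies $J=L$. The other kind is a normal inclusion of prime index $p$. For such an inclusion, the Brauer homomorphism followed by the projection to $W_GL$ is a ring map
\[
\br_{K,L}\colon Z(R[W_GK])\longrightarrow (R/p)[W_GL],\qquad
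\sum_w a_ww\longmapsto\sum_{w\in C_{W_GK}(L/K)}a_w\,wL .
\]
For an $\cO$-Mackey functor $M$, let $\overline M(K)$ be the quotient of $M(G/K)$ by the images of the transfers from proper subgroups.

\begin{MainTheorems}\label{main:A}
The splittings of $\OMackey^G_R$ are in bijection with the families of central idempotents $b_K\in R[W_GK]$, one for each subgroup $K\subseteq G$, such that
\begin{enumerate}
\item[(C)] $b_{gKg^{-1}}=gb_Kg^{-1}$ for all $g\in G$;
\item[(D)] $b_K\cdot eL=b_L$ in $R[G/L]$ whenever $K$ is dense in $L$;
\item[(B)] $\br_{K,L}(b_K)=b_L$ in $(R/p)[W_GL]$ whenever $K$ is normal of prime index $p$ in $L$.
\end{enumerate}
The first factor of the splitting consists of those $M$ such that $b_K$ acts as the identity on $\overline M(K)$ for all $K$.
\end{MainTheorems}

Call $R$ \emph{connected} if it has exactly two idempotents. For connected $R$, the theorem identifies the \emph{blocks}, that is, the indecomposable factors, with the components of an explicit graph on the blocks of the Weyl groups (Corollary \ref{cor:blocks}). We list these components in closed form for abelian groups over $\Q$ and over algebraically closed fields (Proposition \ref{prop:abelian}), and for all groups over $\Z$ (Theorem \ref{main:B}).

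Let $\pi$ be the set of primes that are not units in $R$. Let $\approx$ be the equivalence relation on subgroups of $G$ generated by the dense inclusions and the normal inclusions of index $p\in\pi$. Two subgroups are \emph{$\pi$-inseparable} if one is equivalent to a conjugate of the other. For $\pi=\emptyset$ this is inseparability in the sense of \cite{BHK}. Let $N^\cO$ be the least subgroup with $N^\cO\to G$.

\begin{MainTheorems}\label{main:B}
Let $R$ be connected. The primitive idempotents of the $\cO$-Burnside ring of $G$ over $R$ are indexed by the $\pi$-inseparability classes. Moreover:
\begin{enumerate}
\item these classes are the inseparability classes if and only if $|G:N^\cO|$ is a unit in $R$;
\item if no prime divisor of $|G|$ is a unit in $R$, then these idempotents cut out the blocks of $\OMackey^G_R$.
\end{enumerate}
\end{MainTheorems}

Thus $\Z[1/|G:N^\cO|]$ is the smallest subring of $\Q$ over which the splitting of \cite{BHK} is defined.

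The rational pieces are described in \cite{BHK} as functors that vanish on certain subgroups. This uses that a subgroup lying between two inseparable subgroups is inseparable from them, which is false for $\pi$-inseparability (Example \ref{ex:A5}). We instead keep one summand of each value $M(G/L)$, and only some of the restrictions and transfers. The result is a \emph{reduced} $\cO$-Mackey functor (Definition \ref{def:reduced}). Its structure maps obey a double coset formula with explicit weights. We write $\Red_R(\cC,N)$ for the category of reduced functors defined on a set $\cC$ of subgroups, with conjugation maps for the elements of $N$.

\begin{MainTheorems}\label{main:C}
For every commutative ring $R$ there is an equivalence of categories
\[
\OMackey^G_R\simeq\prod_{(\cC)}\Red_R(\cC,N_G(\cC)),
\]
where $\cC$ runs over representatives of the $G$-orbits of $\approx$-classes and $N_G(\cC)$ is the stabiliser of $\cC$. The category of modules over any $\cO$-Green functor decomposes in the same way.
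\end{MainTheorems}

This contains \cite[Theorem D]{BHK}, under the weaker hypothesis of Theorem \ref{main:B}(1); see Corollary \ref{cor:disklike}. The extension to Green functors is suggested in \cite{BHK}. When $\cO$ is complete and $|G|$ is invertible, it is the theorem of Bouc, Dell'Ambrogio and Martos \cite{BDM}.

For complete $\cO$ and $p$-adic or modular coefficients, Theorem \ref{main:A} is a reformulation of the block theory of \cite{TW95}. Our argument at a prime uses Brou\'e's technique for $p$-permutation modules \cite{Broue85}. The $\cO$-Burnside ring is one of Yoshida's generalised Burnside rings \cite{Yoshida90}, so the first sentence of Theorem \ref{main:B} is close to his results and to those of Dress. Here we deduce it from Theorem \ref{main:A}.

\subsection{Connection to equivariant stable homotopy theory}
Incomplete Mackey functors are the homotopy groups of incomplete $G$-spectra. We take the latter to be spectral Mackey functors \cite{Barwick17} with transfers in $\cO$; see \cite[Section 1.3]{BHK} for this model, which is due to Smith. An algebraic model in the rational case is announced in \cite{BBHK}. For genuine $G$-spectra, Balmer and Dell'Ambrogio \cite{BD20} construct splittings from the crossed Burnside ring. We show that the splittings of incomplete $G$-spectra are algebraic without inverting any primes.

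\begin{MainTheorems}\label{main:D}
Let $\mathbf k$ be a connective commutative ring spectrum with $\pi_0\mathbf k=R$. The splittings of the $\infty$-category of $\cO$-incomplete spectral Mackey functors in $\mathbf k$-modules are in bijection with the families of Theorem \ref{main:A}.
\end{MainTheorems}

This applies to the sphere spectrum and to its localisations and completions at primes.

\subsection{Notation}
We write $\Sub(L)$ for the set of subgroups of $L$, and put $WK=W_GK$ and ${}^gK=gKg^{-1}$. The stabiliser of a point $s$ is $G_s$, and $R[S]$ is the free module on a set $S$. We abbreviate $M(G/L)$ to $M(L)$. The ring $R$ is an algebra over $\Z_{(\pi)}=\Z[1/q\mid q\notin\pi]$.

\section{Background}

\subsection{Transfer systems and dense subgroups}
A \emph{transfer system} $\cO$ is a conjugation-invariant partial order $\to$ on $\Sub(G)$ that refines inclusion, such that $J\to P$ and $L\subseteq P$ imply $J\cap L\to L$. The dense inclusions form the left class of the weak factorisation system that \cite{FOOQW} attaches to $\cO$.

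\begin{lemma}\label{lem:dense}
\begin{enumerate}
\item For $K\subseteq P$ there is a least subgroup $H$ with $K\subseteq H\to P$, and $K$ is dense in $H$.
\item If $K$ is dense in $L$, $L\subseteq P$ and $K\subseteq J\to P$, then $L\subseteq J$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $J\to P$ and $J'\to P$, then $J\cap J'\to J'\to P$. So $H$ exists, and $K$ is dense in it by transitivity. For (2), we have $K\subseteq J\cap L\to L$.
\end{proof}

For $P=G$, the subgroup in (1) is denoted $H_\cO(K)$. In particular $N^\cO=H_\cO(1)$, and this subgroup is normal. Subgroups $J$ and $K$ are \emph{inseparable} if $H_\cO(J)$ and $H_\cO(K)$ are conjugate. By (2), $H_\cO(K)=H_\cO(L)$ whenever $K$ is dense in $L$. So inseparability is generated by density and conjugacy.

\subsection{\texorpdfstring{$\cO$}{O}-Mackey functors}
Let $\cA_R$ be the $R$-linear Burnside category. Its objects are the finite $G$-sets, and $\cA_R(S,T)$ is the Grothendieck group of spans $S\leftarrow U\to T$, tensored with $R$. A \emph{triple} $(s,J,t)$ consists of a subgroup $J$ and points $s\in S^J$ and $t\in T^J$. It defines a span $[s,J,t]$ with apex $G/J$, and these spans form a basis of $\cA_R(S,T)$ indexed by the $G$-orbits of triples.

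A triple is \emph{admissible} if $J\to G_t$. The admissible triples span a subcategory $\cA^\cO_R$, and $\OMackey^G_R$ is the category of $R$-linear functors from $\cA_R^\cO$ to $R$-modules \cite{BH22,BHK}. We regard $\res^L_K$, $c_g$ and, for $K\to L$, $\tr_K^L$ as morphisms of $\cA^\cO_R$. Put
\[
\Omega=\coprod_{K\subseteq G}G/K,\qquad \mu_R=\cA^\cO_R(\Omega,\Omega)=R\otimes\mu_\Z .
\]
Every finite $G$-set is a sum of summands of $\Omega$. Hence $\OMackey_R^G$ is equivalent to the category of $\mu_R$-modules, and its splittings correspond to the central idempotents of $\mu_R$. For the same reason, a central element $z$ of $\mu_R$ is the same as a natural family of endomorphisms $z_S\in\cA^\cO_R(S,S)$.

The \emph{$\cO$-Burnside ring} $A_R(L)$ is spanned by the $L$-sets $L/J$ with $J\to L$. For $K\subseteq L$ we write $\varphi_K\colon A_R(L)\to R$ for the ring map that counts $K$-fixed points.

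\subsection{Marks of spans}
For a span $\alpha=(S\xleftarrow{f}U\xrightarrow{h}T)$ and a subgroup $K$, define
\[
\Phi^K(\alpha)\colon R[T^K]\longrightarrow R[S^K],\qquad t\longmapsto\sum_{u\in U^K,\ h(u)=t}f(u).
\]
Fixed points preserve sums and pullbacks, so $\Phi^K$ is a contravariant $R$-linear functor from $\cA_R$ to $R[WK]$-modules. The matrix entry $\alpha_K(s,t)$ of $\Phi^K(\alpha)$ counts the $K$-fixed points of $U$ over $(s,t)$. These \emph{marks} form a $G$-invariant function on triples.

\begin{lemma}\label{lem:marks}
Let $\alpha\in\cA_R(S,T)$.
\begin{enumerate}
\item If $R$ is torsion-free, then $\alpha$ is determined by its marks. If $R$ is a $\Q$-algebra, then every $G$-invariant function on triples arises from some $\alpha$.
\item If $\alpha\in\cA^\cO_R(S,T)$, then $\Phi^K(\alpha)(t)=\Phi^L(\alpha)(t)$ in $R[S]$ whenever $K$ is dense in $L$ and $t\in T^L$. The converse holds if $R$ is torsion-free.
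\item If $K$ is normal of prime index $p$ in $L$, and $L$ fixes $s$ and $t$, then $\alpha_K(s,t)\equiv\alpha_L(s,t)$ modulo $pR$.
\end{enumerate}
\end{lemma}
\begin{proof}
The mark of $[s,J,t]$ at $(s',K,t')$ is a positive integer if the two triples are in the same orbit. Otherwise it is zero unless $|K|<|J|$. This triangularity gives (1). Part (3) holds because a finite $L/K$-set and its fixed point set have the same size modulo $p$.

For (2), consider an admissible span and a point $u\in U^K$ over $t\in T^L$. Then $K\subseteq G_u\to G_t$, so $L$ fixes $u$ by Lemma \ref{lem:dense}(2). This gives the equations. Conversely, suppose that $\alpha$ satisfies them. After subtracting its admissible terms, we may assume that it has none. If $\alpha\neq0$, choose a term $[s,K,t]$ of $\alpha$ with $|K|$ maximal, and let $L$ be least with $K\subseteq L\to G_t$. Then $K$ is dense in $L$ and $K\ne L$. Triangularity gives $\alpha_K(s,t)\neq0$ and $\Phi^L(\alpha)=0$, a contradiction.
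\end{proof}

\section{Splitting the category of \texorpdfstring{$\cO$}{O}-Mackey functors}

We call a family of central idempotents satisfying (C), (D) and (B) \emph{compatible}. We first attach a compatible family to each splitting. We then realise every compatible family, in turn over $\Q$-algebras, over $p$-adic rings and over all rings.

\subsection{Central elements and Weyl groups}

\begin{lemma}\label{lem:brauer}
Let $K$ be normal of prime index $p$ in $L$, let $a\in Z(R[WK])$, and let $s,t\in S^L$. The coefficient of $s$ in $at$ reduces modulo $p$ to the coefficient of $s$ in $\br_{K,L}(a)t$.
\end{lemma}
\begin{proof}
The first coefficient is the sum of $a_w$ over $\{w\in WK\mid wt=s\}$. The group $L/K$ acts on this set by conjugation, and $a_w$ is constant on orbits. Modulo $p$, only the fixed points contribute.
\end{proof}

\begin{proposition}\label{prop:centre}
For $z\in Z(\mu_R)$ there are unique elements $z_K\in Z(R[WK])$ such that $\Phi^K(z_S)$ is multiplication by $z_K$ on $R[S^K]$ for all $S$. The map $z\mapsto(z_K)$ is a ring map, natural in $R$, and the family $(z_K)$ satisfies \textup{(C)}, \textup{(D)} and \textup{(B)}. The map is injective if $R$ is torsion-free. If $R$ is a $\Q$-algebra, its image consists of all families satisfying \textup{(C)} and \textup{(D)}.
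\end{proposition}
\begin{proof}
Since $(G/K)^K=WK$, we must put $z_K=\Phi^K(z_{G/K})(eK)$. For $s\in S^K$, the span $\alpha=[s,K,eK]$ from $S$ to $G/K$ is admissible, and $\Phi^K(\alpha)(w)=ws$. Apply $\Phi^K$ to $\alpha z_S=z_{G/K}\alpha$ and evaluate at $eK$. This gives $\Phi^K(z_S)(s)=z_Ks$.

The $G$-invariance of marks gives (C). Taking $g\in N_G(K)$ in (C) shows that $z_K$ is central, and it follows that $z\mapsto z_K$ is a ring map. Now take $S=G/L$ and $t=eL$. Lemma \ref{lem:marks}(2) gives (D), and Lemmas \ref{lem:marks}(3) and \ref{lem:brauer} give (B). Injectivity is Lemma \ref{lem:marks}(1).

Let $R$ be a $\Q$-algebra and let $(z_K)$ satisfy (C) and (D). By Lemma \ref{lem:marks}(1), there is a unique $z_S\in\cA_R(S,S)$ such that each $\Phi^K(z_S)$ is multiplication by $z_K$. The $z_S$ are natural, because the maps $\Phi^K(\alpha)$ are $WK$-linear. Suppose that $K$ is dense in $L$ and $t\in S^L$. Applying the map $G/L\to S$, $gL\mapsto gt$, to (D) gives $z_Kt=z_Lt$. So $z_S$ lies in $\cA^\cO_R$ by Lemma \ref{lem:marks}(2).
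\end{proof}

\subsection{Idempotents at a prime}

\begin{proposition}\label{prop:padic}
Let $R$ be a complete discrete valuation ring of characteristic zero whose maximal ideal is generated by a prime number $p$. Every compatible family $(b_K)$ over $R$ comes from a central idempotent of $\mu_R$.
\end{proposition}
\begin{proof}
Let $F$ be the field of fractions. By Proposition \ref{prop:centre}, the family comes from a central idempotent $z\in\mu_F$. Since $\cA^\cO_R=\cA^\cO_F\cap\cA_R$, it suffices to show that $z$ lies in $\Gamma=\cA_R(\Omega,\Omega)$. This is a finite $R$-algebra, so its unit is a sum of idempotents $\iota$ with $\iota\Gamma\iota$ local \cite[\S6]{CR81}. We will show that $z\iota\in\{0,\iota\}$ for each such $\iota$, which proves the result.

Suppose not. The marks of $z\iota$ and $(1-z)\iota$ are the orthogonal idempotents
\[
\theta_K=b_K\Phi^K(\iota),\qquad\theta'_K=(1-b_K)\Phi^K(\iota)
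\]
of $\End_{R[WK]}(R[\Omega^K])$. Choose $K$ of largest order with $\theta_K\ne0$, and $K'$ of largest order with $\theta'_{K'}\neq0$. The family $(1-b_K)$ is also compatible, so we may assume that $|K|\le|K'|$.

Let $L/K\subseteq WK$ have order $p$. Given an $L$-equivariant endomorphism of $R[\Omega^K]$, take the submatrix indexed by $\Omega^L\times\Omega^L$ and reduce it modulo $p$. This operation is multiplicative, since $L/K$ acts freely on $\Omega^K\setminus\Omega^L$. It takes $\Phi^K(\iota)$ to $\Phi^L(\iota)$, by Lemma \ref{lem:marks}(3). It takes $b_K$ to $b_L$, by Lemma \ref{lem:brauer} and (B). So it takes $\theta_K$ to $\theta_L$, which is zero. We conclude that the $(s,t)$ entry of $\theta_K$ lies in $pR$ whenever $p$ divides the order of the stabiliser of $(s,t)$ in $WK$.

The ring $E=\End_{R[WK]}(R[\Omega^K])$ has as a basis the orbit sums of the matrix units $e_{s,t}$. The elements
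\[
\sum_{w\in WK}e_{ws,wt}=\Phi^K([s,K,t])
\]
span the image $I$ of the trace map $\End_R(R[\Omega^K])\to E$, which is a two-sided ideal. An orbit sum lies in $I$ if its stabiliser has order prime to $p$. Therefore $\theta_K\in I+pE$, and so $\theta_K=\theta_K^n\in I+p^nE$ for all $n$. As $E/I$ is finitely generated over $R$, we get $\theta_K\in I$. That is, $\theta_K=\Phi^K(\alpha)$ for a linear combination $\alpha\in\Gamma$ of spans with apex $G/K$.

Put $\beta=\iota\alpha\iota$, so that $\Phi^K(\beta)=\theta_K$. Then $\Phi^K(\iota-\beta)\theta_K=0$, so $\iota-\beta$ is not a unit of $\iota\Gamma\iota$. If $K'$ is conjugate to $K$, then $\Phi^{K'}(\beta)=\theta_{K'}$. If it is not, then $(G/K)^{K'}$ is empty and $\Phi^{K'}(\beta)=0$. In both cases $\Phi^{K'}(\beta)\theta'_{K'}=0$, so $\beta$ is not a unit either. This is impossible in a local ring.
\end{proof}

\subsection{Arbitrary coefficients}
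Centres need not commute with change of rings. Central idempotents behave better, by the following standard observation.

\begin{lemma}\label{lem:etale}
Let $\Lambda$ be a ring that is free of finite rank over $\Z$, and let $X_\Lambda(R)$ be the set of central idempotents of $R\otimes\Lambda$. The functor $X_\Lambda$ is an affine \'etale scheme over $\Z$. In particular, $X_\Lambda(R)\to X_\Lambda(k)$ is a bijection for a complete discrete valuation ring $R$ with residue field $k$.
\end{lemma}
\begin{proof}
The functor is defined by finitely many polynomial equations. We must show that $X_\Lambda(R)\to X_\Lambda(R/\mathfrak a)$ is bijective when $\mathfrak a^2=0$. The difference $d$ of two commuting idempotents satisfies $d^3=d$, which gives injectivity. A central idempotent over $R/\mathfrak a$ lifts to an idempotent $e$. The module $Y=e(R\otimes\Lambda)(1-e)$ lies in $\mathfrak a\otimes\Lambda$, so $Y=eY(1-e)\subseteq\mathfrak aY$ and $Y=0$. The same holds with $e$ and $1-e$ exchanged, so $e$ is central.
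\end{proof}

\begin{proof}[Proof of Theorem \ref{main:A}]
Put $\Lambda=\prod_K\Z[WK]$. Proposition \ref{prop:centre} gives a morphism of schemes $f\colon X_{\mu_\Z}\to X_\Lambda$ whose values are compatible families. We must show that $f$ is injective on $R$-points and that every compatible family is a value.

First let $R=k$ be an algebraically closed field. In characteristic zero, both claims follow from Proposition \ref{prop:centre}. In characteristic $p$, let $\widetilde k$ be the ring of Witt vectors of $k$. Then $f$ is injective on $\widetilde k$-points, and hence on $k$-points by Lemma \ref{lem:etale}. A compatible family over $k$ lifts uniquely to a family of central idempotents $(b_K)$ over $\widetilde k$. By Proposition \ref{prop:padic}, it is enough to check that the lift is compatible.

Condition (C) follows from uniqueness. Condition (B) is unchanged at $p$ and is vacuous at other primes. For (D), consider the $(WK,WL)$-bimodule generated by $eL$ in $\widetilde k[(G/L)^K]$. It is free over $\widetilde k$ on the cosets contained in $N_G(K)N_G(L)$. Left multiplication by $b_K$ and right multiplication by $b_L$ are commuting idempotent bimodule endomorphisms. Modulo $p$ they agree on $eL$, and hence everywhere. Their difference $d$ is thus divisible by $p$ and satisfies $d^3=d$, so $d=0$. This is (D).

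A morphism between \'etale $\Z$-schemes is \'etale, and an \'etale morphism that is injective on points in every algebraically closed field is an open immersion \cite[Tags 02GW and 025G]{Stacks}. So $f$ is an open immersion. In particular it is injective on $R$-points for every $R$. A compatible family over $R$ is a map $\Spec R\to X_\Lambda$. Compatibility is preserved by ring maps, so each geometric point of $\Spec R$ is sent into the image of $f$. Therefore the map factors through $f$.

It remains to identify the factors. Let $z$ correspond to $(b_K)$, and write $b_K=\sum a_ww$. We have $c_w=[wK,K,eK]$ and $\Phi^K(c_w)(eK)=w$. The other basis elements of $\cA^\cO_R(G/K,G/K)$ are killed by $\Phi^K$, and they factor through transfers from proper subgroups. So $z$ acts on $\overline M(K)$ as $\sum a_wc_w$. Hence $M'=(1-z)M$ satisfies $\overline{M'}(K)=(1-b_K)\overline M(K)$. By induction on $|K|$, these modules all vanish if and only if $M'=0$.
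\end{proof}

\subsection{Blocks}
Let $R$ be connected. A non-zero idempotent of $R[WK]$ cuts out a projective $R$-module of constant positive rank. So $1$ is a finite sum of primitive central idempotents of $R[WK]$.

\begin{corollary}\label{cor:blocks}
Let $R$ be connected. Form the graph whose vertices are the pairs $(K,b)$, with $b$ a primitive central idempotent of $R[WK]$. Join $(K,b)$ to $(L,b')$ if
\begin{enumerate}
\item the two pairs are conjugate, or
\item $K$ is dense in $L$ and $b\cdot eL\cdot b'\neq0$ in $R[G/L]$, or
\item $K$ is normal of prime index $p$ in $L$ and $\br_{K,L}(b)\,b'\neq0$ in $(R/p)[WL]$.
\end{enumerate}
The blocks of $\OMackey^G_R$ are in bijection with the components of this graph.
\end{corollary}
\begin{proof}
A family of central idempotents $(b_K)$ is the same as a set of vertices. Condition (D) holds if and only if $b_K\cdot eL\cdot(1-b_L)$ and $(1-b_K)\cdot eL\cdot b_L$ vanish. This says that no edge of type (2) leaves the set. In the same way (B) corresponds to (3), since $\br_{K,L}$ is a ring map, and (C) corresponds to (1).
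\end{proof}

\begin{remark}
Over $\mathbb C$ the vertices are the irreducible characters of the Weyl groups, and there are no edges of type (3). The bimodule generated by $eL$ is induced from $N_G(K)\cap N_G(L)$. By Frobenius reciprocity, the non-vanishing in (2) says that the two characters have a common constituent on that subgroup.
\end{remark}

\section{Idempotents of the \texorpdfstring{$\cO$}{O}-Burnside ring}

The ring $A_R(G)$ is the endomorphism ring of the unit for the box product. Its idempotents therefore give the splittings whose factors are ideals for that product. They turn out to be the scalar families.

\begin{proposition}\label{prop:burnside}
Let $R$ be connected. The map $e\mapsto\{K\mid\varphi_K(e)=1\}$ is a bijection from the idempotents of $A_R(G)$ to the unions of $\pi$-inseparability classes. The splitting given by $e$ corresponds to the family $b_K=\varphi_K(e)$.
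\end{proposition}
\begin{proof}
An admissible $G$-set $X$ defines a central element $z^X$ by the spans $S\leftarrow X\times S\to S$. This extends to a ring map $A_R(G)\to Z(\mu_R)$ with $z^a_{G/G}=a$ and $z^a_K=\varphi_K(a)$. By Theorem \ref{main:A}, an idempotent $e$ is determined by the compatible family $\varphi_K(e)\in\{0,1\}$. A family with values in $\{0,1\}$ is compatible exactly when it is constant on $\pi$-inseparability classes, because $R/p\neq0$ exactly when $p\in\pi$. If $z$ realises such a family, then $z_{G/G}$ is an idempotent of $A_R(G)$ with these marks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:B}]
The first statement follows from Proposition \ref{prop:burnside}.

For (1), suppose that $|G:N^\cO|$ is a unit, and let $K$ be normal of index $p\in\pi$ in $L$. The subgroup $H_\cO(K)\cap L$ is either $K$ or $L$. It contains $N^\cO\cap L$, so its index in $L$ divides $|G:N^\cO|$. It is therefore $L$, and $H_\cO(K)=H_\cO(L)$. So the $\approx$-classes are the fibres of $H_\cO$. Conversely, suppose that some $p\in\pi$ divides $|G:N^\cO|$, and choose a subgroup $L/N^\cO$ of order $p$. Then $L\approx N^\cO$, but $H_\cO(L)$ is larger than $H_\cO(N^\cO)=N^\cO$.

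For (2), it is enough to recall why $R[WK]$ has no idempotents other than $0$ and $1$. Let $b$ be a non-zero idempotent, and let $n>0$ be the rank of $bR[WK]$ over $R$. For each prime $p$ dividing $|WK|$, the ring $R$ maps to a field $k$ of characteristic $p$. The projective module $bk[WK]$ is free over a Sylow $p$-subgroup. Hence $|WK|$ divides $n$, and $b=1$.
\end{proof}

For example, if $G$ is solvable and $R=\Z$, then every subgroup is equivalent to the trivial one. So $\OMackey^G_\Z$ is indecomposable for every $\cO$. At a single prime the classes have canonical representatives, as in \cite{Dress69,Yoshida90}.

\begin{proposition}\label{prop:oneprime}
If $\pi=\{p\}$, then each $\pi$-inseparability class contains exactly one conjugacy class of subgroups $H$ with $H\to G$ and $p\nmid|WH|$.
\end{proposition}
\begin{proof}
A member of largest order has both properties. Let $H$ and $H'$ be two members with both properties. By Lemma \ref{lem:marks}(2) and (3), $|(G/H)^{H'}|\equiv|(G/H)^H|\not\equiv0$ modulo $p$. So $H'$ is subconjugate to $H$, and by symmetry they are conjugate.
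\end{proof}

\section{Understanding and simplifying the splitting}

In this section $R$ is any commutative ring. We construct idempotents and verify identities over $\Z_{(\pi)}$, which is connected and torsion-free, and then transport them to $R$.

\subsection{A weighted double coset formula}

\begin{definition}
Let $\approx_L$ be the equivalence relation on $\Sub(L)$ generated by the dense inclusions and the normal inclusions of index $p\in\pi$ between subgroups of $L$. We write $K\sqsubseteq L$ if $K\subseteq L$ and $K\approx_LL$.
\end{definition}

If $J\sqsubseteq K\subseteq L$, then $J\approx_LK$, so $J\sqsubseteq L$ if and only if $K\sqsubseteq L$. In particular $\sqsubseteq$ is a partial order. Proposition \ref{prop:burnside}, applied to $L$ and $\Z_{(\pi)}$, gives an idempotent $\eps_L\in A_R(L)$ whose mark at $K$ is $1$ if $K\sqsubseteq L$ and $0$ otherwise. These idempotents are permuted by conjugation. Since $\varphi_L(\eps_L)=1$,
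\begin{equation}\label{eq:leading}
\eps_L=L/L+(\text{a combination of orbits $L/J$ with $J\to L$ and $J\neq L$}).
\end{equation}
Comparing marks shows that $\eps_K\cdot\res^L_K(\eps_L)$ is $\eps_K$ if $K\sqsubseteq L$, and is zero otherwise.

We regard $A_R(L)$ as a ring of endomorphisms of $G/L$ in $\cA^\cO_R$, with $L/J$ acting as $\tr_J^L\res^L_J$. Define
\[
\rho^L_K=\eps_K\circ\res^L_K\quad(K\subseteq L),\qquad \tau_K^L=\tr_K^L\circ\,\eps_K\quad(K\to L).
\]
The formula for $\eps_K\cdot\res^L_K(\eps_L)$ and the Frobenius relation give
\begin{equation}\label{eq:absorb}
\rho^L_K\eps_L=\begin{cases}\rho^L_K&K\sqsubseteq L,\\0&\text{otherwise,}\end{cases}
\qquad\qquad
\eps_L\tau^L_K=\begin{cases}\tau^L_K&K\sqsubseteq L,\\0&\text{otherwise.}\end{cases}
\end{equation}

For subgroups $E\subseteq D$, define integers $w_D(E)$ by downward induction from the equations
\begin{equation}\label{eq:weights}
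\sum_{E\,:\,F\sqsubseteq E\subseteq D}w_D(E)=1\qquad\text{for all }F\subseteq D,
\end{equation}
and put $\lambda_D(E)=w_D(E)/|W_DE|$. Thus $w_D$ is the weighting of the poset $(\Sub(D),\sqsubseteq)$ in the sense of Leinster \cite{Leinster08}. The induction shows that $\lambda_D(D)=1$, and that $\lambda_D(E)=0$ for all other $E\sqsubseteq D$.

\begin{lemma}\label{lem:weights}
The number $\lambda_D(E)$ lies in $\Z_{(\pi)}$, and it is zero unless $E\to D$. In $\cA^\cO_R$ we have
\[
\id_{G/D}=\sum_{(E)}\lambda_D(E)\,\tau_E^D\rho^D_E,
\]
where $E$ runs over the $D$-conjugacy classes of subgroups with $E\to D$.
\end{lemma}
\begin{proof}
By \eqref{eq:leading}, the elements $\tr_E^D(\eps_E)$, for $E$ as in the sum, form a basis of $A_{\Z_{(\pi)}}(D)$. Write $1=\sum a_E\tr_E^D(\eps_E)$, and put $a_E=0$ if $E\not\to D$. The mark of $\tr_E^D(\eps_E)$ at $F$ is $|W_DE|$ times the number of $D$-conjugates $E'$ of $E$ with $F\sqsubseteq E'$. So the numbers $|W_DE|a_E$ satisfy \eqref{eq:weights}, and $a_E=\lambda_D(E)$. Finally, $\tr_E^D(\eps_E)$ acts on $G/D$ as $\tau_E^D\rho_E^D$.
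\end{proof}

Let $J\to L$ and $K\subseteq L$, and put $D_x=K\cap{}^xJ$. Insert Lemma \ref{lem:weights} for $D_x$ into the usual double coset formula, and apply \eqref{eq:absorb}. This gives
\begin{equation}\label{eq:doublecoset}
\rho^L_K\tr_J^L=\sum_{x\in K\backslash L/J}\ \sum_{(E),\ E\sqsubseteq K}\lambda_{D_x}(E)\,\tau_E^K\rho_E^{{}^xJ}c_x ,
\end{equation}
where $E$ runs over $D_x$-conjugacy classes of subgroups with $E\to D_x$. Note that $E\to D_x\to K$.

\subsection{Reduced \texorpdfstring{$\cO$}{O}-Mackey functors}

\begin{definition}\label{def:reduced}
Let $\cC$ be a union of $\approx$-classes, and let $N\subseteq G$ be a subgroup that stabilises $\cC$ and contains its members. An object of $\Red_R(\cC,N)$ consists of $R$-modules $V(L)$, for $L\in\cC$, and linear maps
\begin{align*}
c_g&\colon V(L)\to V({}^gL)&&\text{for }g\in N,\\
r^L_K&\colon V(L)\to V(K)&&\text{for }K\sqsubseteq L,\\
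t_K^L&\colon V(K)\to V(L)&&\text{for }K\sqsubseteq L\text{ with }K\to L.
\end{align*}
They are subject to the following relations.
\begin{enumerate}
\item[(R1)] We have $c_gc_h=c_{gh}$. The maps $r^L_L$, $t^L_L$ and $c_l$, for $l\in L$, are the identity of $V(L)$.
\item[(R2)] The maps $r$ are transitive, the maps $t$ are transitive, and both commute with the $c_g$.
\item[(R3)] If $J,K\sqsubseteq L$ and $J\to L$, then, in the notation of \eqref{eq:doublecoset},
\[
r^L_Kt^L_J=\sum_{x\in K\backslash L/J}\ \sum_{(E),\ E\sqsubseteq K,\ E\sqsubseteq{}^xJ}\lambda_{D_x}(E)\,t_E^Kr_E^{{}^xJ}c_x .
\]
\end{enumerate}
Morphisms are families of linear maps commuting with $c$, $r$ and $t$.
\end{definition}

For an $\cO$-Mackey functor $M$, put $M^\red(L)=\eps_LM(L)$, with $r=\rho$ and $t=\tau$. The relations hold by \eqref{eq:absorb} and \eqref{eq:doublecoset}.

\begin{theorem}\label{thm:reduced}
The functor $M\mapsto M^\red$ is an equivalence $\OMackey^G_R\simeq\Red_R(\Sub(G),G)$.
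\end{theorem}
\begin{proof}
Let $\eps=\sum_L\eps_L\in\mu_R$. By Lemma \ref{lem:weights}, $\mu_R\eps\mu_R=\mu_R$. So $M\mapsto\eps M(\Omega)$ is an equivalence onto the category of $\eps\mu_R\eps$-modules. Let $\nu$ be the path algebra of the arrows $c$, $r$ and $t$, modulo (R1)--(R3), so that $\nu$-modules are reduced functors. Send the vertex $L$ to $\eps_L$, the arrow $c_g$ starting at $L$ to $c_g\eps_L$, $r$ to $\rho$, and $t$ to $\tau$. By \eqref{eq:absorb} and \eqref{eq:doublecoset}, this defines a ring map $\nu\to\eps\mu_R\eps$. We show that it is bijective.

The module $\cA^\cO_R(G/K,G/L)$ has the basis $\tr_J^L\res^{{}^xK}_Jc_x$, indexed by the $L$-orbits of pairs $(xK,J)$ with $J\subseteq{}^xK$ and $J\to L$. By \eqref{eq:leading}, the elements $\tau_J^L\rho_J^{{}^xK}c_x$ are obtained from these by a unitriangular change of basis. By \eqref{eq:absorb}, the operator $\alpha\mapsto\eps_L\alpha\eps_K$ fixes the new basis elements for which
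\begin{equation}\label{eq:pairs}
J\sqsubseteq{}^xK\quad\text{and}\quad J\sqsubseteq L,
\end{equation}
and kills the others. So the former are a basis of $\eps_L\mu_R\eps_K$.

In $\nu$, the span of the words $t_J^Lr_J^{{}^xK}c_x$ contains the generators. It is closed under products, since (R2) moves conjugations to the right and (R3) rewrites $rt$. So it is all of $\nu$. Such a word satisfies \eqref{eq:pairs}, and by (R1) and (R2) it depends only on the $L$-orbit of $(xK,J)$. Thus a spanning set of $\nu$ is mapped bijectively to a basis of $\eps\mu_R\eps$.
\end{proof}

The values of $M$ are recovered by the following formula.

\begin{proposition}\label{prop:inverse}
The map $m\mapsto(\rho^L_Em)_{E\subseteq L}$ identifies $M(L)$ with the module of families $v_E\in M^\red(E)$, for $E\subseteq L$, such that $r^E_Fv_E=v_F$ for $F\sqsubseteq E$ and $c_lv_E=v_{{}^lE}$ for $l\in L$.
\end{proposition}
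\begin{proof}
The map lands in this module by \eqref{eq:absorb}, and it is injective by Lemma \ref{lem:weights}. Given a family, put $m=\sum_{(J)}\lambda_L(J)\tr_J^Lv_J$. By \eqref{eq:doublecoset},
\[
\rho^L_Km=\sum_{(E)}a_E\,t_E^Kv_E ,
\]
where $E$ runs over the $K$-conjugacy classes of subgroups with $E\sqsubseteq K$ and $E\to K$. The coefficients $a_E\in\Z_{(\pi)}$ do not depend on $M$ or on the family. To find them, take the Burnside functor over $\Z_{(\pi)}$ and $v_E=\eps_E$. Then $m=1$, and the equation reads $\eps_K=\sum a_E\tr_E^K(\eps_E)$. The elements $\tr_E^K(\eps_E)$ are linearly independent, so $a_K=1$ and the other coefficients vanish. Hence $\rho^L_Km=v_K$ in general.
\end{proof}

\subsection{Green functors}
A \emph{pairing} $M\times M'\to M''$ of $\cO$-Mackey functors is a family of bilinear maps $M(L)\times M'(L)\to M''(L)$. These must commute with restrictions and conjugations, and satisfy both Frobenius relations for each transfer in $\cO$. An \emph{$\cO$-Green functor} and its modules are defined by associative and unital pairings, with units preserved by restrictions and conjugations. The same definitions apply to reduced functors, using $r$, $c$ and $t$.

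\begin{proposition}\label{prop:green}
Reduction is a bijection from pairings $M\times M'\to M''$ to pairings of the reduced functors. For an $\cO$-Green functor $B$, it gives an equivalence from $B$-modules to $B^\red$-modules.
\end{proposition}
\begin{proof}
The Frobenius relations make a pairing $A_R(L)$-bilinear, so
\begin{equation}\label{eq:product}
\rho_E^L(m\cdot m')=\rho_E^Lm\cdot\rho_E^Lm'.
\end{equation}
Hence a pairing restricts to a pairing of the reduced functors, and by Proposition \ref{prop:inverse} it is determined by that restriction.

Conversely, given a reduced pairing, \eqref{eq:product} and Proposition \ref{prop:inverse} define bilinear maps that commute with restrictions and conjugations. Let $J\to L$, $m\in M(J)$ and $m'\in M'(L)$. By \eqref{eq:doublecoset} and the reduced Frobenius relation, $\rho^L_K$ sends both $\tr_J^L(m)\cdot m'$ and $\tr_J^L(m\cdot\res^L_Jm')$ to
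\[
\sum_x\sum_{(E),\ E\sqsubseteq K}\lambda_{D_x}(E)\,t_E^K\big(\rho_E^{{}^xJ}c_xm\cdot\rho^L_Em'\big).
\]
So these elements are equal. The other Frobenius relation is symmetric. Taking $E=L$ in \eqref{eq:product} shows that we have extended the given pairing. Associativity, unitality and the linearity of a morphism can all be tested after applying the maps $\rho^L_E$. The last statement now follows from Theorem \ref{thm:reduced}.
\end{proof}

\subsection{Simplifying the splitting}

\begin{proof}[Proof of Theorem \ref{main:C}]
If $K\sqsubseteq L$, then $K\approx L$. So each map $r$ or $t$, and each instance of (R3), involves a single $\approx$-class. The group $G$ permutes these classes, and the unions of its orbits are the $\pi$-inseparability classes $\mathcal X$. Hence $\Red_R(\Sub(G),G)$ is the product of the categories $\Red_R(\mathcal X,G)$.

Let $\cC\subseteq\mathcal X$ be an $\approx$-class and put $N=N_G(\cC)$. For $K\in\cC$ we have $K\subseteq N_G(K)\subseteq N$. We claim that restriction $\Red_R(\mathcal X,G)\to\Red_R(\cC,N)$ is an equivalence. Choose representatives $g_i$ for $G/N$, one of which is $1$. Each member of $\mathcal X$ is uniquely of the form ${}^{g_i}L$ with $L\in\cC$. Given $V\in\Red_R(\cC,N)$, put $V({}^{g_i}L)=V(L)$ and transport $r$ and $t$. If $gg_i=g_jn$ with $n\in N$, let $c_g$ act on this module as $c_n$. This is an inverse equivalence, with comparison isomorphism given by the maps $c_{g_i}$.

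The same constructions apply to reduced pairings. The theorem follows from Theorem \ref{thm:reduced} and Proposition \ref{prop:green}.
\end{proof}

An idempotent $e\in A_{\Z_{(\pi)}}(G)$ acts on $M^\red(L)$ as $\varphi_L(e)$. So the factors in Theorem \ref{main:C} are those cut out by the idempotents of Proposition \ref{prop:burnside}.

Recall that $\cO$ is \emph{disk-like} if it is generated by transfers to $G$. Every transfer $J\to L$ then has $J=J'\cap L$ for some $J'\to G$ \cite[Lemma A.7]{Rubin21}.

\begin{corollary}\label{cor:disklike}
Suppose that $|G:N^\cO|$ is a unit in $R$. The $\approx$-classes are the sets $\cC_H=\{K\mid H_\cO(K)=H\}$, for $H\to G$, and $N_G(\cC_H)=N_G(H)$. If $\cO$ is also disk-like, then $\Red_R(\cC_H,N_G(H))$ is the category of presheaves of $R$-modules on the orbits $N_G(H)/K$ with $K\in\cC_H$.
\end{corollary}
\begin{proof}
The classes were found in the proof of Theorem \ref{main:B}(1). Let $\cO$ be disk-like, let $K\subseteq L$ lie in $\cC_H$, and suppose that $K\subseteq J\to L$. Write $J=J'\cap L$ with $J'\to G$. Then $J'\supseteq H\supseteq L$, so $J=L$. Thus every inclusion in $\cC_H$ is dense. So every inclusion has a map $r$, no proper inclusion has a map $t$, and (R3) is a tautology.
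\end{proof}

\begin{remark}
Let $\cO$ be complete. An $\approx$-class then consists of the solvable $\pi$-extensions of a fixed subgroup that has no quotient of order $p\in\pi$. Relation (R3) becomes the ordinary double coset formula; compare \cite[Section 10]{TW95}. If $|G|$ is also invertible, the classes are single subgroups $H$, and the factors for a Green functor $B$ are the modules over the skew group rings $\overline B(H)\rtimes WH$, as in \cite{BDM}.
\end{remark}

\section{Splitting incomplete \texorpdfstring{$G$}{G}-spectra}

Let $\mathbf A$ be the $\infty$-category of finite $G$-sets and admissible spans. Its mapping spaces are groupoids of spans, and they are commutative monoids under disjoint union. We write $\mathbf A(S,T)^{\mathrm{gp}}$ for the associated connective spectrum. Theorem \ref{main:D} concerns the $\infty$-category of product preserving functors from $\mathbf A$ to $\mathbf k$-modules. In a splitting of a stable $\infty$-category we require both factors to be stable.

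\begin{proof}[Proof of Theorem \ref{main:D}]
The functor $\mathbf k\otimes\mathbf A(\Omega,-)^{\mathrm{gp}}$ corepresents evaluation at $\Omega$, so it is a compact generator. By the Schwede--Shipley theorem \cite[Theorem 7.1.2.1]{HA}, our category is that of modules over
\[
\Lambda=\mathbf k\otimes\mathbf A(\Omega,\Omega)^{\mathrm{gp}},\qquad\text{with }\pi_0\Lambda=\mu_R .
\]
A splitting divides the free module $\Lambda$ into two summands with no maps of any degree between them. It therefore gives an idempotent $z\in\mu_R$ that is central in $\pi_*\Lambda$. Conversely, for such a $z$ the compact objects $\Lambda z$ and $\Lambda(1-z)$ generate the two factors of a splitting. The first factor consists of the modules $X$ with $(1-z)\pi_*X=0$, and the two constructions are mutually inverse.

By Theorem \ref{main:A}, it remains to show that every central idempotent $z$ of $\mu_R$ is central in $\pi_*\Lambda$. That is, the retracts $z\Lambda(1-z)$ and $(1-z)\Lambda z$ must vanish. They are connective $\mathbf k$-modules, and $HR\otimes_{\mathbf k}-$ preserves the lowest non-zero homotopy group of such a module. So we may assume that $\mathbf k=HR$.

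Put $\Omega^K_\cO=\{t\in\Omega^K\mid K\to G_t\}$. Taking $K$-fixed points identifies the groupoid of admissible spans with apex isomorphic to $G/K$ with the groupoid of free transitive $WK$-sets over $\Omega^K\times\Omega^K_\cO$. The symmetric monoidal groupoid $\mathbf A(\Omega,\Omega)$ is free on the spans with transitive apex. The Barratt--Priddy--Quillen theorem therefore gives
\[
\pi_n\Lambda=\bigoplus_{(K)}H_n\big(WK;\,R[\Omega^K]\otimes_RR[\Omega^K_\cO]\big).
\]
List the summands so that $|K|$ is non-decreasing. The apex of a composite of spans maps to the apex of each factor, so the partial sums are $\mu_R$-sub-bimodules.

On the quotient indexed by $K$, the orbits with smaller isotropy are discarded, which amounts to taking $K$-fixed points. Composition with a span $\alpha$ with apex $U$ thus pulls free $WK$-sets back along one leg of $U^K$ and pushes them forward along the other. On homology this is the transfer of a finite covering followed by an induced map, so it is induced by a map of coefficient modules. That map is $\Phi^K(\alpha)\otimes1$ for precomposition. For postcomposition it is the identity tensored with the transpose of $\Phi^K(\alpha)$.

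Make $R[\Omega^K_\cO]$ a right module by $t\cdot w=w^{-1}t$. The quotient indexed by $K$ is then
\[
\Tor_n^{R[WK]}\big(R[\Omega_\cO^K],\,R[\Omega^K]\big).
\]
By Proposition \ref{prop:centre}, the two actions of $z$ are induced by multiplication by $z_K$ on the two arguments. They agree, because $z_K$ is central. So $z(-)(1-z)$ and $(1-z)(-)z$ kill every quotient of the filtration. These functors on bimodules are exact, so they kill $\pi_n\Lambda$.
\end{proof}

\section{Examples}

We begin with abelian groups, where the components in Corollary \ref{cor:blocks} can be listed.

\begin{proposition}\label{prop:abelian}
Let $G$ be abelian and let $\cO$ be any transfer system.
\begin{enumerate}
\item Over an algebraically closed field $k$, the blocks are indexed by the pairs $(\chi,H)$, where $\chi\colon G\to k^\times$ is a homomorphism, $H\to\ker\chi$, and $|\ker\chi:H|$ is non-zero in $k$.
\item Over $\Q$, the blocks are indexed by the transfers $H\to B$ in $\cO$, including identities, such that $G/B$ is cyclic.
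\end{enumerate}
\end{proposition}
\begin{proof}
The primitive idempotents $e_\chi$ of $k[G]$ are indexed by the homomorphisms $\chi$. Those with $K\subseteq\ker\chi$ map to the primitive idempotents of $k[G/K]$, and the others map to zero. Edges of types (2) and (3) are both defined by the projection $k[G/K]\to k[G/L]$. So no edge changes $\chi$, and the components with a given $\chi$ are the classes of $\approx_{\ker\chi}$. These are listed by Lemma \ref{lem:dense} in characteristic zero, and by Proposition \ref{prop:oneprime} in characteristic $p$.

The primitive idempotents of $\Q[G]$ are indexed by the subgroups $B$ with $G/B$ cyclic. The idempotent for $B$ survives in $\Q[G/K]$ exactly when $K\subseteq B$, so the same argument gives (2).
\end{proof}

\begin{ex}\label{ex:cyclic}
If $G$ is cyclic, there is one rational block for each transfer in $\cO$, whereas the Burnside ring sees only the transfers to $G$. For instance, let $G=C_8$, with $C_2\to C_4$ as the only non-identity transfer. Then $A_\Q(G)=\Q$, so the splitting of \cite{BHK} has one factor, while $\OMackey^G_\Q$ has five blocks. The maximality asserted in \cite{BHK} should therefore be read as maximality among splittings compatible with the box product.
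\end{ex}

Our last example shows how the pieces change with the ring, and exhibits a non-trivial weight.

\begin{ex}\label{ex:A5}
Let $G=A_5$, let $H$ be a dihedral subgroup of order $10$, and let $\cO$ be generated by $H\to G$. The action of $G$ on $G/H$ is doubly transitive, with two-point stabilisers of order $2$ and trivial three-point stabilisers. So the subgroups that transfer to $G$ are $1$, $C_2$, $H$ and $G$, up to conjugacy. Over $\Q$ the Burnside ring gives four pieces.

Now take $R=\Z[1/2]$. The subgroups $C_3$, $V_4$, $S_3$ and $A_4$ are dense in $G$, the subgroup $C_5$ is dense in $H$, and $C_3\approx1\approx C_5$. Each subgroup of order $2$ is an $\approx$-class by itself, and all other subgroups form one class $\cC$. Theorem \ref{main:C} gives
\[
\OMackey^G_R\simeq\Red_R(\cC,G)\times R[V_4/C_2]\text{-}\mathcal Mod .
\]
The class $\cC$ contains $1$ and $H$, but not the subgroups of order $2$ between them. A functor in the first factor need not vanish on those subgroups: Proposition \ref{prop:inverse} gives $M(C_2)\cong M(1)^{C_2}$.

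There are two double cosets $H$ and $HxH$, and $D_x$ has order $2$. We have $1\sqsubseteq H$, $D_x\not\sqsubseteq H$ and $\lambda_{D_x}(1)=1/2$. So (R3) reads
\[
r^G_H\,t^G_H=\id+\tfrac12\,t_1^H\,r_1^{{}^xH}c_x .
\]

Finally, over $\Z$ we also have $1\approx C_2$. By Theorem \ref{main:B}(2), the category $\OMackey^G_\Z$ is indecomposable. By Theorem \ref{main:D}, so is the category of $\cO$-incomplete $A_5$-spectra.
\end{ex}

\begin{thebibliography}{FOOQW}

\bibitem[BD20]{BD20} P.~Balmer and I.~Dell'Ambrogio, \emph{Mackey 2-functors and Mackey 2-motives}, EMS Monographs in Mathematics, 2020.

\bibitem[BBHK]{BBHK} D.~Barnes, A.~M.~Bohmann, M.~A.~Hill and M.~K\k{e}dziorek, \emph{Global dimension of the category of rational incomplete Mackey functors for a finite abelian group $G$}, arXiv:2605.03068.

\bibitem[BHK]{BHK} D.~Barnes, M.~A.~Hill and M.~K\k{e}dziorek, \emph{Splitting rational incomplete Mackey functors}, arXiv:2410.10962.

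\bibitem[Bar17]{Barwick17} C.~Barwick, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory (I)}, Adv. Math. \textbf{304} (2017), 646--727.

\bibitem[BH22]{BH22} A.~J.~Blumberg and M.~A.~Hill, \emph{Bi-incomplete Tambara functors}, in: Equivariant topology and derived algebra, London Math. Soc. Lecture Note Ser. 474, Cambridge Univ. Press, 2022.

\bibitem[Bou03]{Bouc03} S.~Bouc, \emph{The $p$-blocks of the Mackey algebra}, Algebr. Represent. Theory \textbf{6} (2003), 515--543.

\bibitem[BDM]{BDM} S.~Bouc, I.~Dell'Ambrogio and R.~Martos, \emph{A general Greenlees--May splitting principle}, arXiv:2405.18885.

\bibitem[Bro85]{Broue85} M.~Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc. \textbf{93} (1985), 401--408.

\bibitem[CR81]{CR81} C.~W.~Curtis and I.~Reiner, \emph{Methods of representation theory, Vol.~I}, Wiley, 1981.

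\bibitem[Dre69]{Dress69} A.~Dress, \emph{A characterisation of solvable groups}, Math. Z. \textbf{110} (1969), 213--217.

\bibitem[FOOQW]{FOOQW} E.~E.~Franchere, K.~Ormsby, A.~M.~Osorno, W.~Qin and R.~Waugh, \emph{Self-duality of the lattice of transfer systems via weak factorization systems}, Homology Homotopy Appl. \textbf{24} (2022).

\bibitem[GM95]{GM95} J.~P.~C.~Greenlees and J.~P.~May, \emph{Generalized Tate cohomology}, Mem. Amer. Math. Soc. \textbf{113} (1995), no.~543.

\bibitem[Lei08]{Leinster08} T.~Leinster, \emph{The Euler characteristic of a category}, Doc. Math. \textbf{13} (2008), 21--49.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Rub21]{Rubin21} J.~Rubin, \emph{Detecting Steiner and linear isometries operads}, Glasg. Math. J. \textbf{63} (2021), 307--342.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

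\bibitem[TW90]{TW90} J.~Th\'evenaz and P.~Webb, \emph{Simple Mackey functors}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{23} (1990), 299--319.

\bibitem[TW95]{TW95} J.~Th\'evenaz and P.~Webb, \emph{The structure of Mackey functors}, Trans. Amer. Math. Soc. \textbf{347} (1995), 1865--1961.

\bibitem[Yos90]{Yoshida90} T.~Yoshida, \emph{The generalized Burnside ring of a finite group}, Hokkaido Math. J. \textbf{19} (1990), 509--574.

\end{thebibliography}

\end{document}
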